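\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbf B}
\newcommand{\OO}{\mathcal O}
\newcommand{\tree}{\mathcal T}
\newcommand{\tits}{\partial_T}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\diam}{\operatorname{diam}}

\title{A CAT(0) group whose Tits boundaries are not homotopy equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CAT(0) group, Tits boundary, non-obtuse simplex, logarithmic spiral}

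\begin{document}

\begin{abstract}
We construct a compact polyhedron with a continuous family of locally CAT(0) metrics, along which the homotopy type of the Tits boundary of the universal cover changes. Thus a CAT(0) group does not determine its Tits boundary up to homotopy equivalence, even when no equivariance is required. This rules out a possibility raised by Fern\'os, Futer, and Hagen. The proof uses two general tools. A nonpositively curved complex with non-obtuse simplices stays nonpositively curved when each simplex is replaced by its complex affine span. Using this, we realize the Tits boundaries of many self-similar complexes as open and closed subsets of Tits boundaries of groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A hyperbolic group has a well-defined boundary. A CAT(0) group $G$ may act geometrically on many CAT(0) spaces $X$, and a basic problem is to decide how much of the geometry of $X$ at infinity depends only on $G$. This paper concerns the homotopy type of the Tits boundary $\tits X$.

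\subsection{Invariance of CAT(0) boundaries}
Croke and Kleiner \cite{CK} showed that $G$ does not determine the visual boundary of $X$ up to homeomorphism. It does determine the shape of the visual boundary, by work of Bestvina \cite{Be} and Ontaneda \cite{On}.

For the Tits boundary, there is a good deal of evidence for invariance. Its dimension is a quasi-isometry invariant of proper cocompact spaces, by Kleiner \cite{Kl}. Xie \cite{Xi} proved that for cocompact $2$--complexes, the union of the embedded circles in $\tits X$ is a quasi-isometry invariant up to bilipschitz homeomorphism, and he raised the problem of invariance of the whole boundary. Kent and Ricks \cite{KR} showed that quasi-isometries give rise to continuous maps between Tits boundaries.

Fern\'os, Futer, and Hagen \cite{FFH} proved that the Tits boundary of a finite-dimensional CAT(0) cube complex is homotopy equivalent to its simplicial boundary. Motivated by work of Qing \cite{Qi}, they also showed that this homotopy type survives when cubes are stretched into boxes. They suggested that the Bestvina--Ontaneda theorem might have a stronger counterpart for Tits boundaries, with shape replaced by homotopy type. Accordingly, they asked for which groups all Tits boundaries are homotopy equivalent, equivariantly up to homotopy \cite[Question~1.3]{FFH}. To our knowledge, no group was known to fail this property.

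\subsection{Main results}
We show that the property can fail, that the failure has nothing to do with equivariance, and that an arbitrarily small change of metric can cause it. Homology is singular, with integer coefficients.

\begin{thmi}\label{Thm:Main}
There are a compact connected $7$--dimensional polyhedron $Y$, a number $\beta_0>0$, and piecewise Euclidean, locally CAT(0) metrics $d_\beta$ on $Y$, for $|\beta|\leq\beta_0$, whose universal covers $X_\beta$ have the following properties.
\begin{enumerate}
\item The identity $X_\beta\to X_0$ is bilipschitz, with constant tending to $1$ as $\beta\to0$.
\item If $\beta\geq0$, some component of $\tits X_\beta$ has both $H_6\neq0$ and $H_1\neq0$.
\item If $\beta<0$, every component of $\tits X_\beta$ with $H_6\neq0$ is simply connected.
\end{enumerate}
In particular, $\pi_1Y$ acts freely and geometrically on two CAT(0) spaces whose Tits boundaries are not homotopy equivalent.
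\end{thmi}

In fact, (2) and (3) show that no continuous map between the two boundaries, in either direction, induces an isomorphism on homology. The same construction gives more than two homotopy types.

\begin{thmi}\label{Thm:Many}
For every $n$, there is a torsion-free group acting geometrically on $n$ CAT(0) polyhedra, no two of which have homotopy equivalent Tits boundaries.
\end{thmi}

The curvature bound in these examples comes from the following criterion, which holds in all dimensions. See Definitions~\ref{Def:Nonobtuse} and~\ref{Def:Complexification} for the terminology.

\begin{thmi}\label{Thm:Complexify}
If a non-obtuse complex $B$ is locally CAT(0), then so is its complexification $\widehat B$.
\end{thmi}

Our spaces are not cube complexes. The second half of \cite[Question~1.3]{FFH}, which compares two cubulations of one group, is not settled here.

\subsection{Ingredients of the proof}
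The mechanism can be seen in the universal cover of the punctured plane. Consider the region
\[
\{(r,\theta) : r\geq1,\ -\log r\leq\theta\leq\beta\log r\}
\]
with its path metric. For small $\beta$, these regions are all bilipschitz equivalent. If $\beta\geq0$, both sides are geodesic rays, and they lie at infinite Tits distance. If $\beta<0$, every straight line leaving the first side runs into the second, so the Tits boundary is one point. The work lies in reproducing this behavior in a cocompact space, in a way that a homotopy invariant can detect.

We triangulate such a region by simplices whose size grows linearly with $r$, in the pattern of a Doyle spiral \cite{BDS}. We then extend each simplex to its complex affine span, and roll the spans up into finitely many tori. Theorem~\ref{Thm:Complexify} shows that the result is nonpositively curved. Theorem~\ref{Thm:Realize} shows that the Tits boundary of the original complex becomes open and closed in that of the universal cover. Divisibility in an imaginary quadratic ring tells the tori where the two sides of the region lie. Finally, we attach a high-dimensional torus to make the relevant component recognizable. This needs a periodic flat, so we use a branched, three-dimensional version of the region.

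Several ingredients have precedents. Our tori are modeled on the level sets of Bestvina and Brady \cite{BB}, and Crisp \cite{Cr} studied CAT(0) metrics on two-dimensional torus complexes of this kind. Letting the local structure depend on the level is reminiscent of Leary's generalized Bestvina--Brady groups \cite{Le}. Infinite-order rotations commensurating a lattice were used to build CAT(0) groups by Leary and Minasyan \cite{LM}. The proof of Theorem~\ref{Thm:Complexify} combines Bowditch's shrinkable loops \cite{Bo} with the positivity argument familiar from ground states of Schr\"odinger operators. Subdividing into orthoschemes by dropping perpendiculars is classical; see \cite{BKKS}.

\subsection{Section breakdown}
Section~\ref{Sec:Background} collects the results that we quote. Section~\ref{Sec:Nonobtuse} proves Theorem~\ref{Thm:Complexify}. Section~\ref{Sec:Compact} turns self-similar complexes into compact ones. Section~\ref{Sec:Spiral} builds the spiral complex and describes its Tits boundary. Theorems~\ref{Thm:Main} and~\ref{Thm:Many} are proved in Section~\ref{Sec:Proof}.

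\section{Background on CAT(0) spaces}\label{Sec:Background}

Our general reference is \cite{BH}. Complexes are locally finite, and each component carries its length metric. CAT(0) spaces are complete. A local isometric embedding from a complete, simply connected length space into a complete locally CAT(0) space lifts to an isometric embedding into the universal cover \cite[II.4.14]{BH}. Similarly, closed, connected, locally convex subsets of CAT(0) spaces are convex.

The Tits boundary always has its metric topology. The angle between two rays satisfies
\begin{equation}\label{Eqn:Angle}
2\sin\big(\tfrac12\angle(\xi,\eta)\big)=\lim_{s\to\infty}d(\xi(s),\eta(s))/s.
\end{equation}
Points at angle less than $\pi$ are joined by a unique geodesic of that length. Hence the components of $\tits X$ are open and path connected. The boundary of a closed convex subset is closed, and it contains such a geodesic whenever it contains the endpoints. The boundary of a product is the spherical join of the boundaries. See \cite[Chapter II.9]{BH}.

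A loop is \emph{shrinkable} if it can be deformed to a constant through rectifiable loops of non-increasing length.

\begin{theorem}[Bowditch {\cite[Section 3.1]{Bo}}]\label{Thm:Bowditch}
Let $\Sigma$ be a compact, locally CAT(1) length space. If $\Sigma$ is CAT(1), then every loop of length less than $2\pi$ is shrinkable. Otherwise, $\Sigma$ contains a closed local geodesic with length in $(0,2\pi)$. No closed local geodesic with length in $(0,2\pi)$ is shrinkable.
\end{theorem}

\begin{theorem}[Kleiner {\cite[Theorem C]{Kl}}]\label{Thm:Kleiner}
If $X$ is a proper cocompact CAT(0) space with no flat of dimension $d+1$, then $H_j(\tits X)=0$ for $j\geq d$.
\end{theorem}

\begin{theorem}[Caprace--Lytchak {\cite[Theorem 1.1]{CL}}]\label{Thm:CL}
Let $X_1\supset X_2\supset\cdots$ be nonempty closed convex subsets of a finite-dimensional CAT(0) space, with empty intersection. Then $\bigcap_i\tits X_i$ is nonempty and has intrinsic radius at most $\pi/2$. In particular, it is contractible.
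\end{theorem}

\section{Non-obtuse complexes and their complexifications}\label{Sec:Nonobtuse}

In this section, we prove Theorem~\ref{Thm:Complexify} and study geodesic rays in a complexification.

\subsection{Definitions}
We use one symbol for a simplex and its vertex set, and describe points by barycentric coordinates. The \emph{support} of a vector $x$ is $\{w:x_w\neq0\}$.

\begin{definition}[Non-obtuse complex]\label{Def:Nonobtuse}
A Euclidean simplex $\sigma$ is \emph{non-obtuse} if, for every face $\tau$, orthogonal projection to the affine span of $\tau$ maps $\sigma$ into $\tau$. A \emph{non-obtuse complex} is a piecewise Euclidean simplicial complex whose simplices are non-obtuse.
\end{definition}

For example, an \emph{orthoscheme} is a simplex $\{1\geq t_1\geq\dots\geq t_n\geq0\}$ with a metric $\sum a_i\,dt_i^2$. Projection to a face replaces blocks of consecutive coordinates by their weighted averages, or an initial block by $1$, or a final block by $0$. This preserves the inequalities, so orthoschemes are non-obtuse.

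The metric of $\sigma$ is an inner product on $V_\sigma=\{x\in\R^\sigma:\sum x_w=0\}$. Let $V_\sigma^\C=V_\sigma\oplus iV_\sigma$ be the orthogonal sum.

\begin{definition}[Complexification]\label{Def:Complexification}
Let $E_\sigma=\{x\in\C^\sigma:\sum x_w=1\}$, a Euclidean space parallel to $V_\sigma^\C$. The \emph{complexification} of $B$ is $\widehat B=\bigcup_{\sigma\subset B}E_\sigma$, with its length metric. Here $\C^\tau\subset\C^\sigma$ for $\tau\subset\sigma$, by extension by zero.
\end{definition}

\begin{definition}[Non-obtuse link]
A \emph{non-obtuse link} is a finite simplicial complex $L$, with compatible inner products on the spaces $\R^\sigma$, such that every orthogonal projection $\R^\sigma\to\R^\tau$, for $\tau\subset\sigma$, has a non-negative matrix. For a finite-dimensional Euclidean space $U$, put
\[
C(L)=\bigcup_\sigma\R^\sigma_{\geq0},\qquad C(L;U)=\bigcup_\sigma\R^\sigma\otimes U.
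\]
The empty simplex is allowed in these unions.
\end{definition}

Taking $\tau$ to be a vertex shows that non-negative vectors in $\R^\sigma$ have non-negative inner product.

The link $L_\tau$ of a simplex $\tau$ in a non-obtuse complex $B$ is a non-obtuse link, via $\R^{\sigma\smallsetminus\tau}=V_\sigma/V_\tau$. Indeed, orthogonal projections to faces containing $\tau$ descend to orthogonal projections of these quotients. The same holds for links in a non-obtuse link. Near a point with support $\tau$, the space $B$ is isometric to a neighborhood of the origin in $V_\tau\times C(L_\tau)$, while $\widehat B$ is isometric to a neighborhood of the origin in
\begin{equation}\label{Eqn:Local}
\bigcup_{\sigma\supset\tau}V_\sigma^\C=V_\tau^\C\times C(L_\tau;\C).
\end{equation}

\subsection{The curvature bound}
By \eqref{Eqn:Local}, Theorem~\ref{Thm:Complexify} follows from the case $U=\C$ of the next statement.

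\begin{prop}\label{Prop:Cone}
Let $L$ be a non-obtuse link. If $C(L)$ is CAT(0), then $C(L;U)$ is CAT(0) for every $U$.
\end{prop}

\begin{proof}
We induct on $\dim L$, starting with the empty complex. Near a nonzero point with support $\tau$, the cone $C(L;U)$ agrees with $(\R^\tau\otimes U)\times C(L_\tau;U)$. This is CAT(0) by induction, because $\R^\tau\times C(L_\tau)$ is a tangent cone of $C(L)$. So the unit sphere $\Sigma_U$ of $C(L;U)$ is a compact, locally CAT(1), piecewise spherical complex, for every $U$. We must show that it is CAT(1).

Suppose not. Then $\Sigma_U$ contains a closed local geodesic of length less than $2\pi$. It is also a local geodesic in $\Sigma_{U\oplus\R}$, since $C(L;U)$ is a $1$--Lipschitz retract of $C(L;U\oplus\R)$. We will shrink it in $\Sigma_{U\oplus\R}$, contradicting Theorem~\ref{Thm:Bowditch}.

Write the loop as a polygon with at least three vertices $u_i$, indexed cyclically. We arrange that the side from $u_i$ to $u_{i+1}$ is a great circle arc in a single space $\R^{\sigma_i}\otimes U$, with length $\theta_i\in(0,\pi/2]$. Let $\tau_i$ be the support of $u_i$, and put $c_i=1/\sin\theta_i$.

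\smallskip\textbf{A non-negative polygon:}
On the orthogonal sum $\bigoplus_i\R^{\tau_i}$, define
\[
(\Phi v)_i=c_{i-1}P_iv_{i-1}+c_iP_iv_{i+1},
\]
where $P_i$ denotes orthogonal projection to $\R^{\tau_i}$. The operator $\Phi$ is self-adjoint, has a non-negative matrix, and satisfies $\langle\Phi v,v\rangle=2\sum c_i\langle v_i,v_{i+1}\rangle$.

Let $y$ maximize this quantity among tuples of non-negative unit vectors. As a function of $y_i$ alone, the quantity is $2\langle(\Phi y)_i,y_i\rangle$ plus a constant, and $(\Phi y)_i$ is a non-negative vector. Hence $(\Phi y)_i=\lambda_iy_i$ for some $\lambda_i\geq0$. Put $(\Psi v)_i=(\Phi v)_i-\lambda_iv_i$, so that $\Psi y=0$.

\smallskip\textbf{The operator $\Psi$ is negative semidefinite:}
Suppose that its largest eigenvalue $\mu$ is positive. Adding a large multiple of the identity to $\Psi$ gives a non-negative matrix with positive spectrum. By the Perron--Frobenius theorem, $\mu$ has a non-negative eigenvector $z\neq0$. Now $\langle y,z\rangle=0$, and each $\langle y_i,z_i\rangle\geq0$, so each $\langle y_i,z_i\rangle=0$. Thus, for small $s>0$, the vectors
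\[
y_i^s=\sqrt{1-s^2\|z_i\|^2}\;y_i+sz_i
\]
are non-negative unit vectors. They satisfy
\[
\langle\Phi y^s,y^s\rangle-\langle\Phi y,y\rangle=\langle\Psi y^s,y^s\rangle=\mu s^2\|z\|^2+O(s^3)>0,
\]
contradicting the choice of $y$.

Apply semidefiniteness to each coordinate of $(u_i)$ in an orthonormal basis of $U$, and add the results. This gives
\begin{equation}\label{Eqn:Ground}
\sum c_i\langle u_i,u_{i+1}\rangle\leq\tfrac12\sum\lambda_i=\sum c_i\langle y_i,y_{i+1}\rangle.
\end{equation}

\smallskip\textbf{Shrinking the loop:}
For $s\in[0,1]$, consider the polygon in $\Sigma_{U\oplus\R}$ with vertices $(\sqrt{1-s}\,u_i,\sqrt s\,y_i)$. Its length is
\[
\sum_i\arccos\big((1-s)\langle u_i,u_{i+1}\rangle+s\langle y_i,y_{i+1}\rangle\big).
\]
All the inner products lie in $[0,1]$, where $\arccos$ is concave. So the length is concave in $s$. Its derivative at $s=0$ is non-positive by \eqref{Eqn:Ground}, so the length never increases. At $s=1$, the polygon lies in a copy of the unit sphere of $C(L)$. That subcomplex is CAT(1), so the polygon can be shrunk there.
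\end{proof}

\subsection{Convex subsets and rays}
For a simplex $\rho$ of $L$, write $\St(\rho)=\bigcup_{\sigma\supset\rho}\C^\sigma\subset C(L;\C)$.

\begin{lemma}[Stars]\label{Lem:Stars}
Let $L$ be a non-obtuse link such that $C(L)$ is CAT(0). Then $\St(\rho)$ is convex in $C(L;\C)$, and $\St(\rho)=\bigcap_{w\in\rho}\St(w)$.
\end{lemma}

\begin{proof}
Translations by $\C^\rho$ are isometries of the length metric on $\St(\rho)$. A geodesic for this metric is polygonal, so a generic small translate avoids the sets $\{x_w=0\}$, $w\in\rho$, which have real codimension two. This translate lies in the interior of $\St(\rho)$, so it is a geodesic of $C(L;\C)$. Passing to the limit proves convexity. It also shows that straight segments in $\C^\rho$ are geodesics.

The second assertion holds if $L$ is flag. Suppose that $\sigma\cup\{w\}$ is a minimal non-simplex with at least three vertices, where $w\notin\sigma$. The convex set $\St(w)$ contains the coordinate axes of $\C^\sigma$, and hence all of $\C^\sigma$. Then $\sigma\cup\{w\}$ is a simplex, a contradiction.
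\end{proof}

For $x\in E_\sigma$, let $r(x)$ be the closest point of $\sigma$. If $x\in E_\tau$ for a face $\tau$, then $r(x)\in\tau$, because orthogonal projection to $E_\tau$ fixes $x$ and maps $\sigma$ into $\tau$. So these maps combine to give a $1$--Lipschitz retraction $r\colon\widehat B\to B$. The point $r(x)$ lies in the simplex supporting $x$.

\begin{lemma}[Rays in the complexification]\label{Lem:Rays}
Let $S$ be a non-obtuse CAT(0) complex with finitely many similarity types of simplices, and with edge lengths bounded below. Then $\widehat S$ is CAT(0). If a geodesic ray $\eta$ in $\widehat S$ starts in $S$ but is not contained in $S$, then $d(\eta(0),r\eta(s))=O(\log s)$.
\end{lemma}

\begin{proof}
Write $\|x\|_1=\sum|x_w|$. There is $c>0$ such that the Euclidean distance in each $E_\sigma$ is at least $c\,\diam(\sigma)\|x-x'\|_1$. So the inclusion $\widehat S\to\ell^1$ is $C$--Lipschitz for some $C$. A Cauchy sequence has an $\ell^1$ limit with coordinate sum $1$, so it eventually lies in finitely many $E_\sigma$, and converges. Thus $\widehat S$ is complete. It is locally CAT(0) and deformation retracts to $S$, so it is CAT(0). As in Lemma~\ref{Lem:Stars}, straight segments in $E_\sigma$ are geodesics.

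\smallskip\textbf{The function $\|x\|_1$ is convex:}
Near a point with support $\tau$, let $P$ be the projection to the factor $E_\tau$ of the product \eqref{Eqn:Local}. On each $E_\sigma$ with $\sigma\supset\tau$, it is given by a non-negative matrix with column sums $1$. Hence $\|Px\|_1\leq\|x\|_1$, with equality on $E_\tau$. Moreover, $P$ sends geodesics to affine paths. So, along a geodesic, $\|x\|_1$ is touched from below at every time by a locally defined convex function. It is therefore convex.

\smallskip\textbf{The estimate:}
We have $\|x\|_1\geq1$, with equality exactly on $S$. By convexity, there is $c'>0$ with $\|\eta(s)\|_1\geq1+c's$ for large $s$. Let $\sigma_s$ be the support of $\eta(s)$. Then
\[
2s\geq d(\eta(s),r\eta(s))\geq c\,\diam(\sigma_s)\,c's,
\]
so the diameters of the $\sigma_s$ are bounded. If $s\leq s'\leq(1+c'/C)s$, then $\|\eta(s)-\eta(s')\|_1<\|\eta(s)\|_1$, so $\sigma_s$ meets $\sigma_{s'}$. Thus $r\eta$ moves a bounded distance while $s$ grows by a fixed factor.
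\end{proof}

\section{From self-similar complexes to compact ones}\label{Sec:Compact}

Fix an imaginary quadratic field $\Bbbk\subset\C$. A \emph{lattice} is a subgroup of $\Bbbk$ isomorphic to $\Z^2$. A subset of $\Bbbk$ is \emph{periodic} if it is a finite, possibly empty, union of cosets of a lattice. Any two lattices are commensurable, so periodic sets are closed under finite unions and intersections.

\begin{definition}[Periodic family]\label{Def:Family}
A \emph{periodic family} consists of a non-obtuse complex $\BB$, a group $\Gamma$, a homomorphism $\chi\colon\Gamma\to\Bbbk^*$, and subcomplexes $B_N\subset\BB$ for $N\in\Bbbk$, such that:
\begin{enumerate}
\item $\Gamma$ acts freely, simplicially, and cocompactly on $\BB$, and $\gamma\in\Gamma$ scales lengths by $|\chi(\gamma)|$;
\item $\gamma B_N=B_{N/\chi(\gamma)}$, and $B_0=\varnothing$;
\item each $B_N$ is locally CAT(0);
\item for each simplex $\sigma$, the set $\mathcal N_\sigma=\{N:\sigma\subset B_N\}$ is periodic.
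\end{enumerate}
\end{definition}

\begin{theorem}[Realization]\label{Thm:Realize}
Given a periodic family, let $S$ be a CAT(0) component of $B_1$. There are a compact, connected, piecewise Euclidean, locally CAT(0) polyhedron $K$, with $\dim K\leq2\max_N\dim B_N$, and a map $\iota\colon S\to K$, such that:
\begin{enumerate}
\item $\iota$ lifts to an isometric embedding of $S$ in the universal cover $W$ of $K$;
\item $\iota\circ\gamma=\iota$ whenever $\gamma S=S$ and $\chi(\gamma)=1$;
\item $\tits S$ is open and closed in $\tits W$.
\end{enumerate}
The polyhedron $K$ and the map $\iota$ do not depend on the edge lengths of $\BB$. The metric on $K$ depends continuously on them, in the bilipschitz sense.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The torus complex}
For each vertex $w$ of $\BB$, choose a lattice $\Lambda_w$ such that $\mathcal N_\sigma+\Lambda_w=\mathcal N_\sigma$ for all $\sigma$ meeting the closed star of $w$. There are finitely many such $\sigma$. Since $\Gamma$ acts freely, we can arrange that $\Lambda_{\gamma w}=\chi(\gamma)^{-1}\Lambda_w$. Define
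\[
T_\sigma=\Big\{y\in\prod_{w\in\sigma}\C/\Lambda_w:\ \sum_w y_w\in\mathcal N_\sigma\Big\},
\qquad
K_0=\bigcup_\sigma T_\sigma\subset\bigoplus_w\C/\Lambda_w.
\]
The condition on the sum does not depend on the choice of lifts to $\C$. The set $T_\sigma$ is the preimage of a finite set under the sum map to $\C/\sum_{w\in\sigma}\Lambda_w$. So it is a finite disjoint union of tori parallel to $V_\sigma^\C$, and we give it the corresponding flat metric.

Since $0\notin\mathcal N_\sigma$, every point of $K_0$ has nonempty support. Hence $T_\sigma$ meets $T_{\sigma'}$ only if $\sigma$ meets $\sigma'$, and the union is locally finite. It is a polyhedron: triangulate each $\C/\Lambda_w$ with $0$ as a vertex, and intersect the product cells with the tori.

Let $\Gamma$ act on $K_0$ by $(\gamma y)_{\gamma w}=\chi(\gamma)^{-1}y_w$. This action is free, proper, and cocompact. It is isometric, because the factor $\chi(\gamma)^{-1}$ cancels the scaling of the simplices.

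Let $y\in K_0$ have support $\tau$, and let $N$ be the coordinate sum of a lift of $y$ to $\C^\tau$. Then $y\in T_\sigma$ exactly when $\tau\subset\sigma\subset B_N$. So $K_0$ is modeled near $y$ on the cone \eqref{Eqn:Local}, with the link taken in $B_N$. By Proposition~\ref{Prop:Cone}, $K_0$ is locally CAT(0).

Reducing coordinates gives a map $\widehat S\to K_0$. Let $K$ be the component of $K_0/\Gamma$ containing its image, and let $\iota$ be the induced map on $S$. The dimension bound, assertion (2), and the statements about edge lengths are immediate.

\subsection{Embedding $\widehat S$}
Let $x\in\widehat S$ have support $\tau\sqcup\rho$, where $\rho$ consists of the vertices $w$ with $0\neq x_w\in\Lambda_w$. The image $y\in K_0$ of $x$ has support $\tau$, and we may take $N=1-\sum_{w\in\rho}x_w$ above. By the choice of the lattices, $B_N$ and $B_1$ have the same simplices containing $\tau$. Hence, near $x$, the map $\widehat S\to K_0$ is the inclusion
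\begin{equation}\label{Eqn:Inclusion}
V_\tau^\C\times\St(\rho)\subset V_\tau^\C\times C(L_\tau;\C),
\end{equation}
with the link taken in $S$. By Lemma~\ref{Lem:Stars}, it is a local isometric embedding.

If $e$ is an edge of $\BB$ and $\gamma e\subset B_1$, then $\chi(\gamma)\in\mathcal N_e$, which is bounded away from $0$. So $S$ satisfies the hypotheses of Lemma~\ref{Lem:Rays}. Thus $\widehat S$ is CAT(0) and embeds isometrically in $W$. This proves (1). From now on, we write $S\subset\widehat S\subset W$.

\subsection{Isolating the boundary}
We extend the coordinates of $\widehat S$ over $W$. Fix a vertex $w$ of $S$. The set $\bigcup_{\sigma\ni w}T_\sigma$ is locally convex in $K_0$. Indeed, it is a neighborhood of its points with $y_w\neq0$, and is modeled on $V_\tau^\C\times\St(w)$ at its other points. Let $W_w$ be the component of its preimage in $W$ that contains $w$. This set is closed and convex, and contains $E_\sigma$ whenever $w\in\sigma\subset S$.

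The map $W\to\C/\Lambda_w$ that equals $y_w$ on $W_w$ and $0$ elsewhere is continuous. It lifts to a map $f_w\colon W\to\C$ with $f_w(x)=x_w$ on $\widehat S$. The function $f_w$ is locally constant outside $W_w$.

\begin{lemma}\label{Lem:Coordinates}
The functions $f_w$ have the following properties.
\begin{enumerate}
\item If a geodesic starts at $x\in\widehat S$ and has no other point in $\widehat S$, then for some $w$ in the support of $x$, the function $f_w$ is a nonzero constant along the geodesic.
\item If $f_w$ and $f_{w'}$ are both nonzero at some point, then $w,w'$ are at distance at most $2$ in the graph $\BB^{(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that the geodesic is not constant. In the notation of \eqref{Eqn:Inclusion}, its initial direction lies outside $V_\tau^\C\times\St(\rho)$. By Lemma~\ref{Lem:Stars}, it lies outside $V_\tau^\C\times\St(w)$ for some $w\in\rho$. So the geodesic leaves the convex set $W_w$ at once, and never returns. Hence $f_w$ keeps the value $x_w\neq0$.

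For (2), it suffices to show that $W_w$ meets $W_{w'}$. Suppose not. Then $f_w$ is constant on $W_{w'}$, with value $f_w(w')=0$. Likewise $f_{w'}=0$ on $W_w$. Follow a path from the given point until it first meets $W_w\cup W_{w'}$. Neither function changes along the way, yet one of them vanishes at the end. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Realize}(3)]
Let $p\colon W\to\widehat S$ be closest-point projection, so that $rp\colon W\to S$ is a $1$--Lipschitz retraction. Let $\eta$ be a ray that starts at $x_0\in S$ and is not contained in $S$. We claim that $d(x_0,rp\eta(s))=O(\log s)$.

If $\eta\subset\widehat S$, this is Lemma~\ref{Lem:Rays}. Otherwise, apply Lemma~\ref{Lem:Coordinates}(1) at the last point of $\eta$ in $\widehat S$. This gives $w_0$ with $f_{w_0}(\eta(s))\neq0$ for large $s$. Apply it again to the geodesic from $p\eta(s)$ to $\eta(s)$. This gives a vertex $w$ in the support of $p\eta(s)$ with $f_w(\eta(s))\neq0$. By Lemma~\ref{Lem:Coordinates}(2), there are finitely many possibilities for $w$. Since $rp\eta(s)$ lies in a simplex containing $w$, it stays bounded. This proves the claim.

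For any ray $\xi$ in $S$ starting at $x_0$, we now have
\[
d(\eta(s),\xi(s))\geq d(rp\eta(s),\xi(s))\geq s-O(\log s).
\]
By \eqref{Eqn:Angle}, $\tits S$ is at distance at least $\pi/3$ from its complement.
\end{proof}

\section{The spiral complex}\label{Sec:Spiral}

In this section, we build a periodic family whose edge lengths depend on a parameter $\beta$, and describe $\tits S$ on both sides of $\beta=0$.

\subsection{A spiral sector}
Let $P$ be the plane with coordinates $(m,n)$, triangulated by the $\Z^2$--translates of the two triangles
\[
\{(0,0),(1,0),(-1,1)\},\qquad\{(1,0),(0,1),(-1,1)\}.
\]
The \emph{level} of a point is $\ell(m,n)=m+2n$. The vertices of each triangle occupy two consecutive levels. Put $\alpha=\pi/12$. Define $\dev\colon P\to\C$ on vertices by
\[
\dev(m,n)=2^{m+2n}e^{i(-m\alpha+n\beta)},
\]
and extend affinely over triangles.

For $\beta=0$, the two triangles map to isosceles triangles with base $[2e^{-i\alpha},2e^{i\alpha}]$ and apexes $1$ and $4$. Both are acute, since $2\sin\alpha<2\cos\alpha-1<4-2\cos\alpha$. Both are positively oriented and avoid $0$. Fix $\beta_0\in(0,\alpha)$ such that these properties persist for $|\beta|\leq\beta_0$.

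Pull back the Euclidean metric to $P$. Then $\gamma\in\Z^2$ acts as a similarity of ratio $2^{\ell(\gamma)}$. The six angles at a vertex are the six angles of the two triangles, so $P$ is flat and $\dev$ is a local isometry. The argument of $\dev$ lifts to a function $\theta\colon P\to\R$ within bounded distance of $-m\alpha+n\beta$.

Each $\gamma\in\{(1,0),(-2,1),(0,1)\}$ determines polygonal lines with vertices $v+j\gamma$, $j\in\Z$. For $\gamma=(0,1)$, each segment is a diagonal of the convex quadrilateral formed by two acute triangles. Consecutive segments differ by multiplication by $\dev(\gamma)$. So, at each vertex, the three kinds of lines turn left by
\begin{equation}\label{Eqn:Turning}
-\alpha,\qquad 2\alpha+\beta,\qquad\beta,
\end{equation}
respectively.

Let $Q\subset P$ be the subcomplex spanned by the vertices with $m,n\geq0$. Let $A\subset Q$ be the edge path spanned by those with $n=0$, starting at $o=(0,0)$. Let $R\subset Q$ be the polygonal ray with vertices $v_n=(1,n)$, $n\geq0$. Then $Q$ is the union of:
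\begin{itemize}
\item the edge $[o,v_0]$;
\item the closed sector $Q'$ with corner $v_0$, bounded by $R$ and the rest of $A$;
\item the \emph{ears}, which are the triangles with corners $v_n$, $v_{n+1}$, and $(0,n+1)$.
\end{itemize}
One can contract $Q$ to $o$ without increasing $\ell$: first push points with $n>0$ along level lines into the quadrant $m\geq1$, $n\geq0$, then contract that quadrant to $v_0$, and finally contract $[o,v_0]$. As $Q$ is a subcomplex of a flat surface, it is CAT(0).

\begin{lemma}[Rays in the sector]\label{Lem:Sector}
The path $A$ is a geodesic ray in $Q$. If $\beta\geq0$, so is $R$. If $\beta<0$, then $A$ is the only geodesic ray in $Q$ starting at $o$.
\end{lemma}

\begin{proof}
By \eqref{Eqn:Turning}, away from $v_0$ the sector $Q'$ has interior angles $\pi+\alpha$ at the vertices of $A$, and $\pi+\beta$ at the vertices of $R$. The links of these vertices in $Q$ are arcs, and $v_0$ separates $o$ from the rest of $A$. This proves the first two assertions.

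Let $\beta<0$, and suppose that a ray from $o$ leaves $A$. It never returns to $A$. It cannot enter an ear, since it would have to exit through the same geodesic side. The angles of $Q'$ along $R$ are less than $\pi$, so the ray does not bend after leaving $A$. Its tail therefore develops to a straight ray in $\C\smallsetminus\{0\}$, along which $\theta$ is bounded. But $\theta$ tends to $-\infty$ at infinity in $Q$, a contradiction.
\end{proof}

\subsection{Branching}
For $x\in P$, put $k(x)=\lceil\ell(x)\rceil$. Let $D$ be the quotient of $P\times\Z[\frac12]^2$ in which $(x,\kappa)$ and $(x,\kappa')$ are identified when $\kappa-\kappa'\in2^{k(x)}\Z^2$. This is a locally finite $2$--complex, with a metric pulled back from $P$.

By \eqref{Eqn:Turning}, the link of a vertex of $D$ consists of one lower arc of length $\pi-(2\alpha+\beta)$ and four upper arcs of length $\pi+(2\alpha+\beta)$, all with the same endpoints. So $D$ and its subcomplexes are locally CAT(0). Consider the subcomplexes
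\[
\tree=\text{image of }A\times\Z^2,\qquad D_l=\text{image of }Q\times(\Z\times\{l\})\quad(l\in\Z).
\]
The first is a tree with infinitely many ends, whose root we again call $o$. The contraction of $Q$ lifts to $D_l$, so $D_l$ is CAT(0). Each \emph{sheet} $Q\times\{\kappa\}$ is convex in $D_l$, because upper arcs are longer than $\pi$.

The subtree $\tree\cap D_l$ is also convex in $D_l$. Over $o$ and $v_0$, its directions lie in distinct components of the link. Over the other vertices of $A$, they are the leaves of the link, which is a tripod. The lower leg has length $\psi<\pi/2$ and the two upper legs have length $\pi+\alpha-\psi$, so the leaves are more than $\pi$ apart.

Fix a small $\epsilon>0$, to be specified in Lemma~\ref{Lem:Triangulate}, and scale the metrics on the factors $\R$ below by $\epsilon$.

\begin{definition}[The spiral complex]
Define
\[
F=(\tree\times\R)\cup\bigcup_{l\in\Z}(D_l\times\{l\})\subset D\times\R,\qquad S=\R\times F.
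\]
We regard $S$ as a subset of $D\times\R^2$, where $z_1$ is the coordinate on the first factor of $S$ and $z_2$ is the real coordinate of $F$. The \emph{root flat} is $\Pi=\{o\}\times\R^2\subset S$.
\end{definition}

Since $F$ is obtained by gluing along convex subsets, $F$ and $S$ are CAT(0).

\begin{prop}[The boundary of the spiral complex]\label{Prop:Boundary}
If $\beta<0$, then $\tits S=\tits(\tree\times\R^2)$, and every isometry of $\tits S$ preserves the circle $\tits\Pi$. If $\beta\geq0$, then $\tits F$ has uncountably many components.
\end{prop}

\begin{proof}
\textbf{Negative $\beta$:}
A ray from $\tree\times\R$ that leaves this convex set stays in a single $D_l$ thereafter. So it is asymptotic to a ray from $o$ in $D_l$. Each initial segment of that ray lies in a sheet, so the ray projects to a geodesic ray in $Q$. By Lemma~\ref{Lem:Sector}, it lies in $\tree$.

Thus $\tits S$ is the join of $\tits\Pi$ with the infinite discrete set $\tits\tree$. The circle $\tits\Pi$ is exactly the set of points where this join is not locally compact.

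\smallskip\textbf{Non-negative $\beta$:}
Each $2$--adic integer $\kappa$ gives an isometric embedding $Q\to D_0$, namely $x\mapsto(x,(\kappa\bmod2^{k(x)},0))$. Let $R_\kappa$ be the image of $R$, a geodesic ray. We show that these rays lie in distinct components.

Suppose that $\kappa\not\equiv\kappa'\pmod{2^j}$. Define $\nu\colon F\to\R$ to be the coordinate $n$ at those points of $D_0$ that have level at least $j$ and first label congruent to $\kappa$ modulo $2^j$. Set $\nu=0$ elsewhere. Since $n=0$ on $\tree$, this function is continuous outside a compact set.

A triangle at level $k$ has size comparable to $2^k$. It lies within distance $O(2^k)$ of $o$, since every vertex of $Q$ other than $o$ has a neighbor one level lower. So, outside a compact set, the local Lipschitz constant of $\nu$ at a point $q$ is $O(1/d(o,q))$.

If two rays $\xi,\eta$ make an angle less than $\pi$, then by \eqref{Eqn:Angle} the segment $[\xi(s),\eta(s)]$ has length $O(s)$ and stays at distance at least $cs$ from $o$, for some $c>0$ and all large $s$. Hence $\nu(\xi(s))-\nu(\eta(s))$ is bounded. It follows that boundedness of $\nu$ along a ray depends only on its component in $\tits F$. But $\nu$ is unbounded along $R_\kappa$ and vanishes along $R_{\kappa'}$.
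\end{proof}

\subsection{A non-obtuse triangulation}
Let $\BB=D\times\R^2$. The group $\Gamma=\Z[\frac12]^2\rtimes\Z^2$ acts on $\BB$ by
\[
\lambda\cdot(x,\kappa,z)=(x,\kappa+\lambda,z+\lambda),\qquad
\gamma\cdot(x,\kappa,z)=(x+\gamma,2^{\ell(\gamma)}\kappa,2^{\ell(\gamma)}z),
\]
for $\lambda\in\Z[\frac12]^2$ and $\gamma\in\Z^2$. The action is free. It is cocompact, because there are two orbits of triangles in $D$, and the stabilizer of each acts on $\R^2$ as a lattice of translations. Each $\lambda$ is an isometry, and each $\gamma$ is a similarity of ratio $2^{\ell(\gamma)}$. The action preserves the set
\[
M=\{(x,\kappa,z):z_2\in\kappa_2+2^{k(x)}\Z\}.
\]

\begin{lemma}\label{Lem:Triangulate}
For sufficiently small $\epsilon$ and all $|\beta|\leq\beta_0$, the space $\BB$ has a $\Gamma$--invariant triangulation by orthoschemes, in which $M$ and the sets $\sigma\times\R^2$, for simplices $\sigma\subset D$, are subcomplexes. The combinatorial structure is independent of $\beta$, the edge lengths are continuous in $\beta$, and the triangulation of $\Pi$ does not change.
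\end{lemma}

\begin{proof}
\textbf{A tiling by polytopes:}
For a vertex $v=(x,\kappa)$ of $D$ at level $k$, and $i=1,2$, put $J_i(v)=\kappa_i+2^{k-1}+2^k\Z$. Let $\Delta$ be a triangle of $D$ with label $\kappa$ and vertices at levels $k$ and $k+1$. For $c\in\kappa+2^k\Z^2$, let $a_i$ be the affine function on $\Delta$ whose value at each vertex $v$ is $\min_{t\in J_i(v)}|c_i-t|$. Consider the polytope
\[
\{(q,z)\in\Delta\times\R^2:\ |z_i-c_i|\leq a_i(q)\text{ for }i=1,2\}.
\]
At level $k$ we have $a_i=2^{k-1}$. At level $k+1$, the value of $a_i$ alternates between $0$ and $2^k$ as $c_i$ increases. So the functions for consecutive values of $c_i$ sum to $2^k$, and the polytopes tile $\Delta\times\R^2$ face to face.

Over an edge with two levels, the tiling is given by the same formula from every adjacent triangle. Over an edge or vertex with one level, it is the product with the square grid on $J_1\times J_2$. So we obtain a $\Gamma$--invariant tiling of $\BB$.

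\smallskip\textbf{Circumcenters:}
A cell of the tiling is obtained by restricting $q$ to a face $\sigma$ of $\Delta$, keeping the inequalities for $i$ in some set $I$, and imposing $z_i=c_i\pm a_i(q)$ for $i\notin I$. Setting $z_i=c_i$ for $i\in I$ gives a simplex $\sigma'$ in the cell. It is a graph over $\sigma$, and its relative interior lies in that of the cell.

Write $v'$ for the vertex of $\sigma'$ over $v$. There is a unique point $b$ in the affine span of $\sigma'$ for which
\[
d(b,v')^2+\epsilon^2\sum_{i\in I}a_i(v)^2
\]
is independent of $v$. This point is equidistant from all vertices of the cell. As $\epsilon\to0$, its barycentric coordinates tend to those of the circumcenter of $\sigma$. These are positive, because $\Delta$ is acute. There are finitely many orbits of cells, and $\beta$ ranges over a compact interval. So for small $\epsilon$, every cell has a circumcenter in its relative interior.

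\smallskip\textbf{The subdivision:}
Subdivide barycentrically, using these circumcenters. The circumcenter of a cell projects orthogonally to the circumcenter of each face. Hence, along a chain of cells, the segments joining consecutive circumcenters are pairwise orthogonal. So every simplex of the subdivision is an orthoscheme.

Finally, let $\sigma\subset D$ be a simplex with top level $k$ and label $\kappa$, and let $t\in\kappa_2+2^k\Z$. The reflection $z_2\mapsto2t-z_2$ preserves the tiling of $\sigma\times\R^2$. Its fixed set is the subcomplex spanned by the centers of the invariant cells. The union of these fixed sets is $M$. The assertions about $\beta$ follow from the construction.
\end{proof}

\subsection{The periodic family}
Let $\Bbbk=\mathbb Q(\sqrt{-7})$, with ring of integers $\OO=\Z[\omega]$, where $\omega=(1+\sqrt{-7})/2$. Since $\omega\bar\omega=2$ and $\omega+\bar\omega=1$, the elements $\omega$ and $\bar\omega$ generate distinct prime ideals. Define $\chi\colon\Gamma\to\Bbbk^*$ to be trivial on $\Z[\frac12]^2$, with
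\[
\chi(m,n)=\bar\omega^{2m}\omega^{4n}.
\]
Then $|\chi(m,n)|=2^{m+2n}$ is the ratio of the similarity $(m,n)$.

For $N\in\Bbbk$, let $Q_N\subset P$ be spanned by the vertices $v$ with $\chi(v)N\in\OO\smallsetminus3\OO$. Let $A_N\subset Q_N$ be spanned by those that also satisfy $\chi(v)N\notin\omega^4\OO$. Put
\[
B_N=\{(x,\kappa,z)\in\BB:x\in A_N\}\cup\{(x,\kappa,z)\in M:x\in Q_N\}.
\]

\begin{lemma}\label{Lem:Family}
These data form a periodic family, with $\dim B_N\leq3$, and $S$ is a component of $B_1$.
\end{lemma}

\begin{proof}
Conditions (1) and (2) of Definition~\ref{Def:Family} hold by construction. Condition (4) holds because $\OO\smallsetminus3\OO$ and $\OO\smallsetminus(3\OO\cup\omega^4\OO)$ are periodic.

Multiplication by $\chi(m,n)$ adds $2m$ to the valuation at $\bar\omega$, adds $4n$ to the valuation at $\omega$, and changes no other valuation. Hence $(Q_1,A_1)=(Q,A)$, and every nonempty pair $(Q_N,A_N)$ is a translate of $(Q,A)$. So every nonempty $B_N$ is a $\Gamma$--translate of $B_1$.

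Since $k\geq0$ on $Q$, the label $\kappa$ is locally constant modulo $\Z^2$ on $B_1$. The part with $\kappa\in\Z^2$ is exactly $S$. So $B_1$ is a disjoint union of translates of $S$, which gives condition (3) and the dimension bound.
\end{proof}

\section{Proof of the Main Theorems}\label{Sec:Proof}

Apply Theorem~\ref{Thm:Realize} to the family of Lemma~\ref{Lem:Family}. We obtain a polyhedron $K$ of dimension at most $6$, with a metric depending on $\beta$, and a convex copy of $S$ in its universal cover $W$. The suspension $\tits S$ is connected, so it is a component of $\tits W$.

The subgroup $\Z^2\subset\Z[\frac12]^2$ preserves $S$ and $\Pi$, and lies in $\ker\chi$. So $\iota$ induces a local isometric embedding of the flat torus $\TT^2=\Pi/\Z^2$ into $K$. Neither this map nor the metric on $\TT^2$ depends on $\beta$.

\subsection{Marking a component}
Fix $d\geq7$ and a flat torus $\TT^d=\TT^2\times\TT^{d-2}$. Form
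\[
Y^d=K\cup(\TT^2\times[0,1])\cup\TT^d,
\]
attaching one end of the cylinder to $K$ by $\iota$, and the other to a copy of the factor $\TT^2$. This space is locally CAT(0) by \cite[II.11.13]{BH}.

Its universal cover $X=X_\beta^d$ is a tree of spaces. The \emph{pieces} are copies of $W$ and of $\R^d$, and they are joined by \emph{slabs} $\R^2\times[0,1]$. Let $e_0$ be the slab attached to $W$ along $\Pi$. The \emph{circle} of a slab $e$ is its Tits boundary $C_e$. There are countably many circles, all translates of $C_{e_0}=\tits\Pi$.

The middle plane of $e$ cuts $X$ into two closed convex halves. Their boundaries are closed, cover $\tits X$, and intersect in $C_e$. So every path from one of these boundaries to the other meets $C_e$.

\begin{lemma}[Boundaries of pieces]\label{Lem:Tree}
Let $V$ be a piece.
\begin{enumerate}
\item An open subset of $\tits V$ that misses the circles of the slabs adjacent to $V$ is open in $\tits X$.
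\item Distinct components of $\tits V$ lie in distinct components of $\tits X$.
\item A component of $\tits X$ that meets no circle is either contractible or a component of the boundary of some piece.
\end{enumerate}
\end{lemma}

\begin{proof}
For each slab $e$ adjacent to $V$, let $U_e$ be the boundary of the half not containing $V$, with $C_e$ removed. The sets $U_e$ partition $\tits X\smallsetminus\tits V$, and a path leaving $U_e$ meets $C_e\subset\tits V$. Since small balls in $\tits X$ are path connected, this gives (1).

For (2), label each point of $\tits V$ by its component in $\tits V$, and label each point of $U_e$ by the component containing $C_e$. Consider two points at distance less than $\pi$, not in the same $U_e$. The geodesic between them contains points of $\tits V$ carrying their respective labels. Those points are at distance less than $\pi$, so the labels agree. Thus the label is constant on components of $\tits X$.

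For (3), if the component meets the boundary of a piece, then it cannot leave that boundary. Otherwise, a ray representing one of its points crosses infinitely many slabs. These cut off nested halves $X_i$ with empty intersection, and the component lies in every $\tits X_i$. By Theorem~\ref{Thm:CL}, it equals the contractible set $\bigcap\tits X_i$.
\end{proof}

Let $Z$ be the component of $\tits X$ containing $\tits\Pi$.

\begin{prop}\label{Prop:Positive}
If $\beta\geq0$, then $H_{d-1}(Z)\neq0$ and $H_1(Z)\neq0$.
\end{prop}

\begin{proof}
Let $V$ be the flat piece adjacent to $e_0$. Every slab adjacent to $V$ has circle $\tits\Pi$. By Lemma~\ref{Lem:Tree}(1), a small open ball in the sphere $\tits V$, away from that circle, is open in $Z$. Collapsing its complement gives a map $Z\to S^{d-1}$ of degree $\pm1$ on $\tits V$. So $H_{d-1}(Z)\neq0$.

Next, $\tits S$ is the suspension of $\tits F$, with poles on $\tits\Pi$. Suspending a component of $\tits F$ and removing the poles gives a \emph{lune}, which is open in $\tits W$. Lunes are pairwise disjoint, and there are uncountably many by Proposition~\ref{Prop:Boundary}. The union of all circles is separable, so some lune $U$ meets no circle. By Lemma~\ref{Lem:Tree}(1), $U$ is open in $Z$. Its frontier consists of the two poles.

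Define $Z\to\R/\pi\Z$ to be the distance from one pole on $U$, and $0$ elsewhere. This map is continuous. It has degree $\pm1$ on the loop formed by a meridian of $U$ and half of $\tits\Pi$. So $H_1(Z)\neq0$.
\end{proof}

\begin{prop}\label{Prop:Negative}
If $\beta<0$, then every component of $\tits X$ with $H_j\neq0$ for some $j\geq6$ is simply connected.
\end{prop}

\begin{proof}
By Lemma~\ref{Lem:Tree}(3), a component meeting no circle is contractible or is a component of a copy of $\tits W$. Since $\dim W\leq6$, it has $H_j=0$ for $j\geq6$ by Theorem~\ref{Thm:Kleiner}. The remaining components are translates of $Z$. So it suffices to show that $Z$ is simply connected.

\smallskip\textbf{Neighboring circles:}
Suppose that two slabs are adjacent to the same piece, and their circles lie in the same component of $\tits X$. We claim that the circles coincide. For a flat piece, this is clear. Otherwise, we may translate so that the piece is $W$ and the slabs are $e_0$ and $ge_0$, with $g\in\pi_1K$. By Lemma~\ref{Lem:Tree}(2), the components $\tits S$ and $g\tits S$ of $\tits W$ coincide. Proposition~\ref{Prop:Boundary} now gives $g\tits\Pi=\tits\Pi$.

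\smallskip\textbf{The parallel set:}
Let $\mathcal P$ be the union of the flats parallel to $\Pi$. This is a closed convex set, isometric to a product $\R^2\times\mathcal P'$, and it contains $\tree\times\R^2$. So $\tits\mathcal P$ is the double suspension of a nonempty space, and is simply connected. Clearly $\tits\mathcal P\subset Z$. We prove the reverse inclusion.

Let $\xi$ be a ray from a point of $\Pi$ to a point of $Z$. Let $e_1,e_2,\dots$ be the slabs that it crosses, in order. Each $C_{e_i}$ meets $Z$, because $Z$ meets the boundaries of both halves. By the claim and induction, $C_{e_i}=\tits\Pi$ for all $i$. So these slabs lie in $\mathcal P$.

If there are infinitely many such slabs, then $\xi\subset\mathcal P$ by convexity. Otherwise, $\xi(\infty)\in\tits V$ for a piece $V$ adjacent to the last slab $e_i$, where $i\geq0$. By Lemma~\ref{Lem:Tree}(2), $\xi(\infty)$ lies in the component of $\tits V$ containing $C_{e_i}$. By Proposition~\ref{Prop:Boundary}, that component is the boundary either of a flat piece or of a translate of $\tree\times\R^2$. In both cases, the set in question is a union of flats parallel to the middle plane of $e_i$. So $\xi(\infty)\in\tits\mathcal P$.
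\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take $Y=Y^7$. By Theorem~\ref{Thm:Realize} and Lemma~\ref{Lem:Triangulate}, this polyhedron is independent of $\beta$, and its metric varies continuously in the bilipschitz sense. This gives (1). Assertions (2) and (3) follow from Propositions~\ref{Prop:Positive} and~\ref{Prop:Negative}. A homotopy equivalence matches up path components and their homology groups, so $\tits X_0$ is not homotopy equivalent to $\tits X_\beta$ for any $\beta<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Many}]
For a CAT(0) space $X$, let $h(X)$ be the supremum of those $j$ for which some component of $\tits X$ has both $H_1\neq0$ and $H_j\neq0$. This depends only on the homotopy type of $\tits X$. By the two propositions and Theorem~\ref{Thm:Kleiner}, we have $h(X_0^d)=d-1$, while $h(X_\beta^d)\leq5$ for $\beta<0$.

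Join $Y^7,\dots,Y^{n+6}$ in a row by arcs. The universal cover is a tree of spaces glued along intervals. The proof of Lemma~\ref{Lem:Tree}(3) applies, with empty sets in place of the circles. So the components of the Tits boundary are those of the pieces, together with some contractible ones. For each $d\in\{7,\dots,n+6\}$, use the parameter $\beta=0$ on $Y^d$ and $\beta=-\beta_0$ on the others. The resulting universal cover has $h=d-1$. These $n$ spaces carry free geometric actions of the same group, and have distinct values of $h$.
\end{proof}

\end{document}
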